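\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Scal}{\textup{Scal}}
\newcommand{\vol}{\textup{vol}}

\title{Exponential families, extremal K\"{a}hler metrics\\ and multinomial distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tangent bundle of an exponential family is a K\"{a}hler manifold. Molitor showed that a quotient of it, the K\"{a}hlerification, yields the complex projective space for the family of all positive probabilities on a finite set, and the sphere with its spin representations for the binomial family.

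We determine all the exponential families on a finite sample space, of any dimension, which have a K\"{a}hlerification: they are the products of multinomial families. These are also the only ones whose tangent bundle has constant scalar curvature, or is extremal, or has a scalar curvature which is polynomial in the expectation parameters.

As a consequence, an extremal K\"{a}hler submanifold of a finite dimensional complex projective space which is toric, even locally, is an open part of a product of projective spaces. This proves the toric case of a conjecture of Loi, Salis and Zuddas for the projective space. Earlier results required the metric to be Einstein or radial.
\end{abstract}

\section{Introduction -- summary}

In 1962, Dombrowski \cite{Dom} explained how a metric and a connection on a manifold produce an almost Hermitian structure on its tangent bundle. Fifty years later, Molitor \cite{Mol12} applied this construction to the Fisher metric and the exponential connection of an exponential family $\E$. He showed that $T\E$ is then a K\"{a}hler manifold, and proposed this fact as a statistical origin for the formalism of quantum mechanics.

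In this approach, the observables are \textit{K\"{a}hler functions}, that is, functions whose Hamiltonian vector fields are Killing. The state space is the \textit{K\"{a}hlerification} $\E^{\C}=T\E/\Gamma(\E)$, where $\Gamma(\E)$ is the group of holomorphic isometries fixing every K\"{a}hler function. Two examples with a finite sample space are worked out in \cite{Mol12}. The family of all positive probabilities gives a dense open subset of a projective space. The binomial family gives a dense open subset of the sphere, and its K\"{a}hler functions act irreducibly on a Hilbert space, through the spin representation.

The definition of $\E^{\C}$ requires $\Gamma(\E)$ to be discrete. In \cite{Mol12} this is checked on the examples and assumed in general, which leaves a basic question open: \textit{which exponential families have a K\"{a}hlerification?}

We answer this question for finite sample spaces, by turning it into a question on the scalar curvature $\Scal$ of $T\E$. Let $A$ be the set of values of the sufficient statistic. To each K\"{a}hler function $f$ corresponds a Hermitian operator $\Q(f)$ on $\C^{A}$ (Lemma \ref{lem:Q}).

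\begin{theorem}\label{thm:main}
Let $\E$ be an exponential family of dimension $n\geq 1$ on a finite sample space. The following conditions are equivalent.
\begin{description}
\item[$(i)$] $\Gamma(\E)$ is discrete, that is, $\E$ has a K\"{a}hlerification.
\item[$(ii)$] The operators $\Q(f)$ act irreducibly on $\C^{A}$.
\item[$(iii)$] $\Scal$ is constant.
\item[$(iv)$] $\Scal$ is a K\"{a}hler function, that is, the metric of $T\E$ is extremal in the sense of Calabi.
\item[$(v)$] $\Scal$ is a polynomial in the expectation parameters.
\item[$(vi)$] $\E$ is equivalent to a product of multinomial families.
\end{description}
In this case, if the $j$th factor describes $k_{j}$ trials with $d_{j}+1$ outcomes, then
\begin{equation}\label{eq:kahlerification}
\E^{\C}\cong\prod_{j=1}^{r}\Big(\PP(\C^{d_{j}+1})^{\times},\,4k_{j}\,g_{FS}\Big)
\quad\textup{and}\quad \Scal=\sum_{j=1}^{r}\frac{d_{j}(d_{j}+1)}{k_{j}}\,.
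\end{equation}
\end{theorem}

Here $g_{FS}$ is the Fubini--Study metric of holomorphic sectional curvature $4$, and $\PP(\C^{m})^{\times}$ is the set of points with no vanishing homogeneous coordinate. Equivalence is defined in \S\ref{sec:families}. The sufficient statistic may take arbitrary real values, and no smooth compactification is assumed to exist.

Let us compare this with what is known. For $n=1$, the classification under condition $(iii)$ is due to Molitor \cite{Mol19}. Constant Hessian \textit{sectional} curvature, a much stronger condition when $n\geq2$, is studied in \cite{TY,Sak}. The relation between exponential families and toric K\"{a}hler manifolds is developed in \cite{Mol21}.

The closest results belong to the theory of K\"{a}hler submanifolds of a finite dimensional projective space, founded by Calabi \cite{Cal53}. Such a submanifold is expected to be locally homogeneous if it is Einstein. Loi, Salis and Zuddas \cite[Conjecture 1]{LSZ} conjectured that this remains true if it is only extremal, and proved it for radial metrics. For toric manifolds, the \textit{Einstein} case was treated up to dimension $4$ by Arezzo, Loi and Zuddas \cite{ALZ}, up to dimension $6$ by Manno and Salis \cite{MS}, and for several infinite families by Di Scala and Sombra \cite{DS}. A recent preprint of Huang \cite{Hua}, which we know through the account in \cite{CL}, states the classification of the compact toric Einstein examples in every dimension. Without symmetry, compact Einstein surfaces are classified by Caib\u{a}r and Loi \cite{CL}.

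Theorem \ref{thm:main} removes the Einstein hypothesis from the toric classification. We deduce from it that \textit{an extremal K\"{a}hler submanifold of complex dimension $n$ of a projective space, which locally has $n$ independent commuting holomorphic Killing fields, is an open part of a Segre--Veronese variety} (Theorem \ref{thm:toric}). None of the classifications quoted above is used in the proof. We do not address the conjecture without symmetry.

Let us describe the method. The Einstein condition is a Monge--Amp\`{e}re equation, and Di Scala and Sombra study it through a divisibility property of a Laurent polynomial, which in statistical terms is the partition function $Z$. The scalar curvature equation is of fourth order, and we proceed differently: we compute $\Scal$ in two ways. In \S\ref{sec:polytope}, condition $(v)$ is shown to force $A$ to lie in a lattice, and a constant scalar curvature is identified with the ratio of boundary volume to volume for the convex hull of $A$. In \S\ref{sec:model} and \S\ref{sec:zeros}, which form the core of the paper, we let the natural parameter tend to a \textit{complex} zero of $Z$. This shows that $\Scal$ is constant, and expresses it through the multiplicities of the irreducible factors of $Z$. In \S\ref{sec:inequality} we prove that the first number is at most the second, with equality only for a product of simplices. The proof is completed in \S\ref{sec:multinomial}, and \S\ref{sec:toric} contains the application to submanifolds.

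\section{Finite exponential families and their tangent bundles}\label{sec:families}

We fix here our notation and recall what we need from \cite{Mol12}. We write $a\cdot\theta=\sum a_{i}\theta_{i}$, also for complex vectors, and $\N=\{0,1,2,\dots\}$. Hermitian products $\langle\,,\,\rangle$ are linear in the second argument.

\begin{definition}
A finite exponential family $\E$ is a family of probabilities
\[
p(x;\theta)=\exp\big\{C(x)+F(x)\cdot\theta-\psi(\theta)\big\}\,,\qquad\theta\in\R^{n},
\]
on a finite set $\Omega$, where $C:\Omega\to\R$, $F:\Omega\to\R^{n}$, and $1,F_{1},\dots,F_{n}$ are linearly independent.
\end{definition}

Put $A:=F(\Omega)$ and $c_{a}:=\sum_{F(x)=a}e^{C(x)}>0$. Then $\psi=\ln Z$, where
\[
Z(\theta):=\sum_{a\in A}c_{a}\,e^{a\cdot\theta}
\]
is the \textit{partition function}. The convex hull $\Delta$ of $A$ has dimension $n$. The expectation parameters are $\eta=\nabla\psi$, and the Fisher metric is the positive definite Hessian $\psi''=(\psi_{ij})$.

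Two families are called \textit{equivalent} if their partition functions agree after replacing $F$ by its image under an invertible affine map and adding to $C$ an affine function of $F$. These operations change $\theta$ and $\eta$ affinely and do not affect any condition of Theorem \ref{thm:main}.

\begin{example}[Products of multinomial families]
Consider $r$ independent experiments, the $j$th consisting of $k_{j}\geq1$ independent identical trials with $d_{j}+1\geq2$ outcomes. The counts of the outcomes form an exponential family of dimension $\sum d_{j}$, with
\begin{equation}\label{eq:multinomial}
Z(\theta)=\prod_{j=1}^{r}\big(1+e^{\theta_{j1}}+\dots+e^{\theta_{jd_{j}}}\big)^{k_{j}}.
\end{equation}
The two finite examples of \cite{Mol12} are the cases $r=k_{1}=1$ and $r=d_{1}=1$.
\end{example}

Write a tangent vector of $\E$ as $\sum y_{i}\partial_{\theta_{i}}$. The coordinate $w=(\theta+iy)/2$ identifies $T\E$ with $\C^{n}$, and the K\"{a}hler structure of \cite[\S4]{Mol12} is
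\[
g=\sum\psi_{ij}\,(d\theta_{i}d\theta_{j}+dy_{i}dy_{j})\,,\qquad
\omega=\sum\psi_{ij}\,d\theta_{i}\wedge dy_{j}\,.
\]
Define $\Psi:T\E\to\C^{A}$ by $\Psi(w)_{a}:=\sqrt{c_{a}}\,e^{a\cdot w}$. The vectors $\Psi(w)$ span $\C^{A}$, and $\|\Psi\|^{2}=Z(\theta)$. Thus $\omega=2i\,\partial\bar\partial\ln\|\Psi\|^{2}$, and the map $\tau:=[\Psi]:T\E\to\PP(\C^{A})$ satisfies $g=4\,\tau^{*}g_{FS}$.

The scalar curvature of $g$ is $\Scal=S[Z]$, where
\begin{equation}\label{eq:S}
S[Z]:=-\sum_{i,j}\psi^{ij}\,\partial_{i}\partial_{j}\ln\det\psi''\,,\qquad\psi=\ln Z\,,\quad(\psi^{ij})=(\psi'')^{-1}.
\end{equation}
We shall use \eqref{eq:S} for any holomorphic function $Z$ of $\theta\in\C^{n}$. It makes sense at the \textit{regular points} of $Z$, those where $Z\neq0$ and $\det\psi''\neq0$, and it is a rational expression in the derivatives of $Z$ of order at most $4$. If $\phi$ is an invertible complex affine map and $c\neq0$, then
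\begin{equation}\label{eq:invariance}
S[c\,Z\circ\phi]=S[Z]\circ\phi\,.
\end{equation}

\section{K\"{a}hler functions on a finite exponential family}\label{sec:kahler}

Let $\K(T\E)$ be the space of K\"{a}hler functions, and let $X_{f}$ be defined by $\omega(X_{f},\,\cdot\,)=df$. For a function $f$ of $\theta$ alone, it is shown in \cite[\S5]{Mol12} that
\begin{equation}\label{eq:Xf}
X_{f}=-\sum_{i,j}\psi^{ij}\,(\partial_{\theta_{i}}f)\,\partial_{y_{j}}\,,
\qquad\textup{and}\qquad f\in\K(T\E)\ \Leftrightarrow\ f\ \textup{is affine in}\ \eta\,.
\end{equation}

\begin{proposition}\label{prop:easy}
In Theorem \ref{thm:main}, $(ii)\Rightarrow(i)\Rightarrow(iii)\Rightarrow(iv)\Rightarrow(v)$.
\end{proposition}

The proof rests on two lemmas. The first is an infinitesimal form of Calabi's rigidity theorem \cite{Cal53}; for the binomial family, see \cite[\S9]{Mol12}.

\begin{lemma}\label{lem:Q}
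For each $f\in\K(T\E)$ there is a unique Hermitian operator $\Q(f)$ on $\C^{A}$ such that $f=\langle\Psi,\Q(f)\Psi\rangle/\|\Psi\|^{2}$.
\end{lemma}
\begin{proof}
The field $X_{f}$ preserves $g$ and $\omega$, so its $(1,0)$-part $Y$ is holomorphic. The $(0,1)$-part of $\omega(X_{f},\,\cdot\,)=df$ says that $h:=f-2i\,Y(\ln\|\Psi\|^{2})$ is holomorphic. Hence $f\|\Psi\|^{2}=\langle\Psi,G\rangle$, where $G:=2i\,Y\Psi+h\Psi$ is holomorphic. Since $f$ is real, polarization gives
\[
\langle\Psi(w'),G(w)\rangle=\langle G(w'),\Psi(w)\rangle\qquad\textup{for all }w,w'\in\C^{n}.
\]
Taking for $\Psi(w')$ the vectors of a basis, we get $G=Q\Psi$ for a constant operator $Q$. The same identity shows that $Q$ is Hermitian. Uniqueness also follows by polarization.
\end{proof}

Explicitly,
\begin{equation}\label{eq:fourier}
f=\frac{1}{Z(\theta)}\sum_{a,b\in A}\Q(f)_{ab}\,\sqrt{c_{a}c_{b}}\;e^{(a+b)\cdot\theta/2}\,e^{i(b-a)\cdot y/2}.
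\end{equation}
Let $\mathcal{R}$ be the set of differences $b-a$ such that $\Q(f)_{ab}\neq0$ for some $f\in\K(T\E)$. The next lemma should be compared with the fundamental lattice of \cite{Mol21}.

\begin{lemma}\label{lem:Gamma}
The group $\Gamma(\E)$ consists of the translations $y\mapsto y+v$ such that $\alpha\cdot v\in4\pi\Z$ for all $\alpha\in\mathcal{R}$. It is discrete if and only if $\mathcal{R}$ spans $\R^{n}$, and it then acts freely and properly.
\end{lemma}
\begin{proof}
An element $\gamma\in\Gamma(\E)$ fixes the K\"{a}hler functions $\eta_{i}$, hence $\theta$. The holomorphic map $\gamma(w)-w$ thus has zero real part, and $\gamma$ is a translation $y\mapsto y+v$. Every such translation is a holomorphic isometry, and it multiplies $\Q(f)_{ab}$ by $e^{i(b-a)\cdot v/2}$. The uniqueness of $\Q(f)$ gives the first assertion. If $\mathcal{R}$ spans $\R^{n}$, then $\Gamma(\E)$ lies in a lattice of translations; if not, it contains a line.
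\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:easy}]
If $(i)$ fails, some $v\neq0$ is orthogonal to $\mathcal{R}$. The diagonal operator with entries $a\cdot v$ is not scalar and commutes with every $\Q(f)$, so $(ii)$ fails.

Assume $(i)$, and put $v(\theta):=(\psi'')^{-1}\nabla\Scal$. A Killing field preserves the scalar curvature, so every $f\in\K(T\E)$ Poisson commutes with $\Scal$. By \eqref{eq:Xf}, $\sum v_{j}(\theta)\,\partial_{y_{j}}f=0$. Write \eqref{eq:fourier} as $f=\sum_{\alpha}f_{\alpha}(\theta)e^{i\alpha\cdot y/2}$. Then $(\alpha\cdot v)f_{\alpha}=0$ for every $\alpha$. Given $\alpha\in\mathcal{R}$, we can choose $f$ with $f_{\alpha}\not\equiv0$, because the pairs with $b-a=\alpha$ have distinct sums $a+b$. By analyticity, $\alpha\cdot v\equiv0$. As $\mathcal{R}$ spans $\R^{n}$, we get $v\equiv0$, which is $(iii)$.

Finally, $(iii)\Rightarrow(iv)$ is trivial and $(iv)\Rightarrow(v)$ is contained in \eqref{eq:Xf}.
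\end{proof}

\section{Scalar curvature and the polytope $\Delta$}\label{sec:polytope}

We now begin the proof of $(v)\Rightarrow(vi)$. The first step is to produce a compact toric manifold. For an Einstein metric one could appeal to Hulin's continuation theorem \cite{Hul}; in our situation we argue directly.

\begin{proposition}\label{prop:lattice}
Assume that $\Scal=P(\eta)$ for a polynomial $P$, and let $a_{0}$ be a vertex of $\Delta$. Then there is a basis $e_{1},\dots,e_{n}$ of $\R^{n}$ such that
\[
\{e_{1},\dots,e_{n}\}\subseteq A-a_{0}\subseteq\N e_{1}+\dots+\N e_{n}\,.
\]
In particular, the group $\Lambda$ generated by $A-A$ is a lattice, with basis $e_{1},\dots,e_{n}$.
\end{proposition}

We use the Gauss equation in the following form. If $z\mapsto[1:\Phi(z)]$ is a holomorphic immersion of an open subset of $\C^{n}$ in a projective space, then the pullback of $4g_{FS}$ has scalar curvature $n(n+1)-H$, where $H$ is the suitably normalized squared norm of the second fundamental form. Thus $H$ is a Hermitian form in the second derivatives $\Phi''$, whose coefficients are smooth functions of $(\Phi,\Phi')$. At a point where $\Phi=0$ and $\Phi'$ is the inclusion of the first $n$ coordinates, $H=\sum_{l>n}\sum_{i,j}|\partial_{i}\partial_{j}\Phi_{l}|^{2}$.

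\begin{proof}[Proof of Proposition \ref{prop:lattice}]
We may assume $a_{0}=0$. Choose $\xi\in\R^{n}$ such that $a\cdot\xi>0$ on $A\setminus\{0\}$ and such that $\beta\mapsto\beta\cdot\xi$ is injective on the countable group $\Lambda$. Among the bases of $\R^{n}$ contained in $A$, take one, $e_{1},\dots,e_{n}$, which minimizes $\sum e_{i}\cdot\xi$. Passing to an equivalent family, we may assume that it is the standard basis and that $c_{0}=c_{e_{i}}=1$. If $a\in A\setminus\{e_{i}\}$ and $a_{i}\neq0$, then $a$ can replace $e_{i}$ in the basis, so that
\begin{equation}\label{eq:exchange}
(a-e_{i})\cdot\xi>0\,.
\end{equation}

Suppose that $A_{1}:=A\setminus\N^{n}$ is not empty. We work at the points $w=-t\xi/2$, $t\to+\infty$, in the local coordinates $z_{i}=e^{w_{i}}$, which tend to $0$. There $\tau=[1:\Phi]$ with $\Phi_{a}=\sqrt{c_{a}}\,z^{a}$, $a\neq0$. Split $\Phi=(\Phi_{0},\Phi_{1})$, where $\Phi_{1}$ collects the components indexed by $A_{1}$. The map $\Phi_{0}$ is polynomial and has $z_{1},\dots,z_{n}$ among its components. By \eqref{eq:exchange}, $\Phi\to0$ and $\Phi'$ tends to the inclusion of these $n$ coordinates. Put
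\[
\rho^{2}:=\sum_{a\in A_{1}}\sum_{i,j}|\partial_{i}\partial_{j}\Phi_{a}|^{2}
=\sum_{a\in A_{1}}\sum_{i,j}c_{a}\,a_{i}^{2}(a_{j}-\delta_{ij})^{2}\,e^{-t(a-e_{i}-e_{j})\cdot\xi}.
\]
If $a\in A_{1}$ and $a_{i}\neq0$, then $a_{j}\neq\delta_{ij}$ for some $j$. In that case $\Phi_{a}$ is a constant multiple of $z_{i}\partial_{i}\Phi_{a}$, and $\partial_{i}\Phi_{a}$ is a constant multiple of $z_{j}\partial_{i}\partial_{j}\Phi_{a}$. Hence $\rho>0$, and $\epsilon:=|\Phi_{1}|+|\Phi_{1}'|$ is both $o(1)$ and $o(\rho)$. Moreover, no term of $\rho^{2}$ is negative, so
\begin{equation}\label{eq:rho}
\rho^{2}\sim c\,e^{-t\beta\cdot\xi}\qquad\textup{for some }c>0\textup{ and some }\beta\in\Lambda\setminus\N^{n}.
\end{equation}

Let $S_{0}$ and $\eta_{0}$ be the scalar curvature and the expectation parameters of the family obtained by deleting $A_{1}$; it corresponds to the immersion $(\Phi_{0},0)$. The form $H$ is invariant under $\Phi_{1}\mapsto-\Phi_{1}$. Its coefficients pairing $\Phi_{0}''$ with itself are therefore even in $(\Phi_{1},\Phi_{1}')$, and those pairing $\Phi_{0}''$ with $\Phi_{1}''$ are odd. Since $\Phi_{0}''$ is bounded,
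\[
S_{0}-\Scal=O(\epsilon^{2})+O(\epsilon\rho)+(1+o(1))\rho^{2}\sim\rho^{2}.
\]
Also $P(\eta)-P(\eta_{0})=O(|\Phi_{1}|^{2})=o(\rho^{2})$. Consequently $S_{0}-P(\eta_{0})\sim\rho^{2}$.

On the other hand, $S_{0}-P(\eta_{0})$ is real analytic near $z=0$ and invariant under rotation of each $z_{i}$. It is thus a convergent power series in the $|z_{i}|^{2}=e^{-t\xi_{i}}$. Along our ray, it is either zero or asymptotic to $c'e^{-t\beta'\cdot\xi}$ with $c'\neq0$ and $\beta'\in\N^{n}$. This contradicts \eqref{eq:rho} and the choice of $\xi$.
\end{proof}

From now on we identify $\Lambda$ with $\Z^{n}$ and assume $A\subseteq\Z^{n}$. We index the facets $\Delta_{\nu}$ of $\Delta$ by their primitive outward normals $\nu\in\Z^{n}$. We write $|\Delta_{\nu}|$ for the lattice volume of a facet, that is, its Euclidean volume divided by the length of $\nu$ (it is $1$ if $n=1$). The next statement is the usual formula for the mean scalar curvature of a toric manifold; see \cite{Don}.

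\begin{corollary}\label{cor:mean}
If $\Scal$ is a constant $s$, then $s=\sum_{\nu}|\Delta_{\nu}|\,/\,\vol(\Delta)$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:lattice}, the polarized toric variety $(X,L)$ of $\Delta$ is smooth. In the chart of a vertex, $\tau$ is polynomial and has the coordinates among its components. So $\tau$ defines an immersion of $X$, and $\omega_{0}:=i\partial\bar\partial\ln\|\Psi\|^{2}$ extends to a K\"{a}hler form in $2\pi c_{1}(L)$. Its Ricci form satisfies $n\,\textup{Ric}\wedge\omega_{0}^{n-1}=s\,\omega_{0}^{n}$, whence $s=n\,c_{1}(X)\cdot L^{n-1}/L^{n}$. Finally $L^{n}=n!\,\vol(\Delta)$ and $c_{1}(X)\cdot L^{n-1}=(n-1)!\sum_{\nu}|\Delta_{\nu}|$, because $c_{1}(X)$ is the sum of the toric divisors \cite[\S4.3 and \S5.3]{Ful}.
\end{proof}

\section{A homogeneous model}\label{sec:model}

In this section we study the functions that will appear as limits of $Z$ near its complex zeros. Call a polynomial $f\in\C[t_{1},\dots,t_{r}]$ \textit{admissible} if it is nonzero, homogeneous and divisible by $t_{1}\cdots t_{r}$. Let $B_{1},\dots,B_{r}$ be complex symmetric $m\times m$ matrices such that
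\[
D(\lambda):=\det(\lambda_{1}B_{1}+\dots+\lambda_{r}B_{r})
\]
is not identically zero ($D=1$ if $m=0$). For $(U,X)\in\C^{r}\times\C^{m}$, put
\begin{equation}\label{eq:model}
Z_{0}(U,X):=f(t)\,,\qquad t_{j}=U_{j}-\tfrac12\,X\cdot B_{j}X\,.
\end{equation}
We use multi-index notation, with $\one=(1,\dots,1)$.

\begin{proposition}\label{prop:model}
If $f$ is admissible and $S[Z_{0}]$ is a constant $s$, then $f$ is a monomial $c\,t^{\kappa}$. Moreover, for every monomial $\lambda^{d-\one}$ occurring in $D$,
\[
s=\sum_{j=1}^{r}\frac{d_{j}(d_{j}+1)}{\kappa_{j}}\,.
\]
\end{proposition}

We divide the proof into three lemmas. Put $\lambda(t):=\nabla\ln f$ and $V:=(\ln f)''$. Where $f\det V\neq0$, the $\lambda_{j}$ are local coordinates. For any nonzero polynomial $D$ we set
\begin{equation}\label{eq:abreu}
\mathcal{S}(f,D):=-\frac{1}{D(\lambda)}\sum_{i,j}\frac{\partial^{2}}{\partial\lambda_{i}\partial\lambda_{j}}\big(D(\lambda)\,V_{ij}\big)\,.
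\end{equation}
This expression is rational in $t$ and in the coefficients of $f$ and $D$, with only powers of $f$, $\det V$ and $D(\lambda(t))$ in the denominator. It is Abreu's formula \cite{Abr} with a weight, of the kind met in the generalized Calabi construction \cite{ACGT}.

\begin{lemma}\label{lem:face}
Let $f$ be admissible and let $D\neq0$ be a polynomial. Then $\det V\not\equiv0$ and $D(\lambda(t))\not\equiv0$. If $\mathcal{S}(f,D)$ is a constant $s$, and $f_{0}$ is the sum of the terms of $f$ lying on a face of its Newton polytope, then $\mathcal{S}(f_{0},D_{0})=s$ for some polynomial $D_{0}\neq0$.
\end{lemma}
\begin{proof}
Choose $\nu\in\Z^{r}$ whose minimum on the Newton polytope is attained exactly on the face, and write $\epsilon^{\nu}t=(\epsilon^{\nu_{1}}t_{1},\dots,\epsilon^{\nu_{r}}t_{r})$. For suitable integers $\alpha$ and $\beta$, as $\epsilon\to0$,
\[
f_{\epsilon}(t):=\epsilon^{\alpha}f(\epsilon^{\nu}t)\to f_{0}\,,\qquad
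D_{\epsilon}(\lambda):=\epsilon^{\beta}D(\epsilon^{-\nu}\lambda)\to D_{0}\neq0\,.
\]
For a vertex, $f_{0}=c\,t^{\kappa}$ with all $\kappa_{j}\geq1$, so $(\ln f_{0})''$ is invertible. Hence $\det V\not\equiv0$. The image of $\lambda(t)$ then contains an open set, and $D(\lambda(t))\not\equiv0$. For any face, $f_{0}$ is admissible, so $\mathcal{S}(f_{0},D_{0})$ is defined at a generic $t$. At such a point we let $\epsilon\to0$ in the identity $\mathcal{S}(f_{\epsilon},D_{\epsilon})(t)=\mathcal{S}(f,D)(\epsilon^{\nu}t)=s$.
\end{proof}

\begin{lemma}\label{lem:formula}
The regular points of \eqref{eq:model} are dense, and $S[Z_{0}]=\mathcal{S}(f,D)(t)$.
\end{lemma}
\begin{proof}
If $G$ is a function of $t$, with derivatives $G_{j}$ and $G_{ij}$, its Hessian in the coordinates $(U,X)$ is
\[
\sum G_{ij}\,dt_{i}\,dt_{j}-\sum G_{j}\,dX\cdot B_{j}\,dX\,.
\]
This is block diagonal in the coframe $(dt,dX)$, whose determinant is $1$. In particular $\det(\ln Z_{0})''=\pm D(\lambda)\det V\not\equiv0$. Now take $G:=\ln(D(\lambda)\det V)$. Since $\partial_{\lambda_{j}}=\sum_{i}V^{ij}\partial_{t_{i}}$ and $\partial_{\lambda_{j}}\ln D=\textup{tr}\big((\sum\lambda_{i}B_{i})^{-1}B_{j}\big)$,
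\[
S[Z_{0}]=-\sum V^{ij}G_{ij}-\sum G_{j}\,\partial_{\lambda_{j}}\ln D=-\frac1D\sum\partial_{\lambda_{j}}(D\,G_{j})\,.
\]
The symmetry of $\partial_{t_{j}}V_{kl}$ in its three indices gives $\partial_{t_{j}}\ln\det V=\sum_{i}\partial_{\lambda_{i}}V_{ij}$. Therefore $D\,G_{j}=\sum_{i}\partial_{\lambda_{i}}(D\,V_{ij})$, and we obtain \eqref{eq:abreu}.
\end{proof}

\begin{lemma}\label{lem:fold}
If $f$ is admissible and its Newton polytope has dimension one, then $\mathcal{S}(f,D)$ is nonconstant for every polynomial $D\neq0$.
\end{lemma}
\begin{proof}
We shall find a hypersurface along which $t\mapsto\lambda$ ramifies, and show that $\mathcal{S}(f,D)$ has a pole there.

Write $f=t^{\kappa}h(x)$ with $x=t^{\gamma}$, where $\gamma\in\Z^{r}\setminus\{0\}$ and $h$ is a polynomial of degree $N\geq1$ with $h(0)\neq0$. Admissibility means that
\begin{equation}\label{eq:admissible}
\sum\gamma_{j}=0\,,\qquad\kappa_{j}\geq1\,,\qquad\kappa_{j}+N\gamma_{j}\geq1\,.
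\end{equation}
Put $\mu(x):=xh'(x)/h(x)$, so that $\mu(0)=0$ and $\mu(\infty)=N$. Then $\lambda_{j}=(\kappa_{j}+\gamma_{j}\mu)/t_{j}$, and $\lambda^{\gamma}=R(x)$, where
\begin{equation}\label{eq:R}
R:=\frac1x\prod_{j}(\kappa_{j}+\gamma_{j}\mu)^{\gamma_{j}}\,,\qquad
\frac{R'}{R}=\mu'\,T-\frac1x\,,\qquad T:=\sum_{j}\frac{\gamma_{j}^{2}}{\kappa_{j}+\gamma_{j}\mu}\,.
\end{equation}
The function $\kappa_{j}+\gamma_{j}\mu$ can vanish only where $\mu<0$ if $\gamma_{j}>0$, and only where $\mu>0$ if $\gamma_{j}<0$. So there is no cancellation: each of its zeros is a zero or a pole of $R$.

The form $dR/R$ on the Riemann sphere has poles at $0$ and $\infty$. It has a third one, since the nonconstant rational function $\mu$ takes the value $-\kappa_{j}/\gamma_{j}<0$ for an index with $\gamma_{j}>0$. It therefore has a zero $x_{0}$. This point is neither a zero nor a pole of $R$. Thus $x_{0}\in\C^{*}$, and no $\kappa_{j}+\gamma_{j}\mu$ vanishes at $x_{0}$.

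Next, $h(x_{0})\neq0$. Indeed, near a root $x_{1}$ of $h$ of multiplicity $N_{1}$ we have $1/\mu\sim(x-x_{1})/(N_{1}x_{1})$ and $R=x^{-1}\prod_{\gamma_{j}\neq0}(\gamma_{j}+\kappa_{j}/\mu)^{\gamma_{j}}$. Hence
\[
\frac{x_{1}R'(x_{1})}{R(x_{1})}=-1+\frac{1}{N_{1}}\sum_{\gamma_{j}\neq0}\kappa_{j}>0\,,
\]
because $\kappa_{j}>N\geq N_{1}$ when $\gamma_{j}<0$, by \eqref{eq:admissible}. So $\mu$ and $T$ are holomorphic at $x_{0}$, and \eqref{eq:R} gives $T(x_{0})\neq0$.

Say $\gamma_{1}\neq0$, and put $\lambda':=(\lambda_{2},\dots,\lambda_{r})$ and $\ell:=\ln(\lambda^{\gamma}/R(x_{0}))$. As $R'(x_{0})=0$, we have $\ell=\zeta^{e}$, where $e\geq2$ and $\zeta=\zeta(x)$ is a local coordinate centered at $x_{0}$. Near a point $t^{0}\in(\C^{*})^{r}$ where $x=x_{0}$, the functions $(\zeta,\lambda')$ are coordinates in $t$-space, and $(\ell,\lambda')$ are coordinates in $\lambda$-space. For a generic such $t^{0}$, the polynomial $D$ is $\ell^{q}$ times a unit, with $q\in\N$.

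With $\ell_{i}:=\partial\ell/\partial\lambda_{i}=\gamma_{i}/\lambda_{i}$, the function
\[
\sum_{i,j}\ell_{i}\ell_{j}V_{ij}=\sum_{i}\ell_{i}\,\frac{\partial\ell}{\partial t_{i}}=T\,\frac{xR'}{R}
\]
has order exactly $e-1$ in $\zeta$. In the coordinates $(\ell,\lambda')$,
\begin{equation}\label{eq:orders}
\sum_{i,j}\partial_{\lambda_{i}}\partial_{\lambda_{j}}(DV_{ij})
=\partial_{\ell}^{2}\Big(D\sum_{i,j}\ell_{i}\ell_{j}V_{ij}\Big)+\sum_{i,j}L_{ij}(DV_{ij})\,,
\end{equation}
where the $L_{ij}$ are differential operators with coefficients holomorphic in $\lambda$, of order at most one in $\partial_{\ell}$. Now $\partial_{\ell}\zeta^{k}=(k/e)\,\zeta^{k-e}$, and $e$ does not divide $qe+e-1$. So the first term on the right of \eqref{eq:orders} has order exactly $qe-e-1$ in $\zeta$. The $V_{ij}$ are holomorphic at $t^{0}$, so the other terms have order at least $qe-e$. Dividing by $D$, we find that $\mathcal{S}(f,D)$ has a pole of order $e+1$ along $\zeta=0$.
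\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
By Lemma \ref{lem:formula}, $\mathcal{S}(f,D)=s$. By Lemmas \ref{lem:face} and \ref{lem:fold}, the Newton polytope of $f$ has no edge, so $f=c\,t^{\kappa}$. Then $V$ is diagonal with entries $-\lambda_{j}^{2}/\kappa_{j}$, and \eqref{eq:abreu} becomes
\[
s\,D=\sum_{j}\frac{1}{\kappa_{j}}\,\partial_{\lambda_{j}}^{2}(\lambda_{j}^{2}D)\,.
\]
It remains to compare the coefficients of $\lambda^{d-\one}$.
\end{proof}

\section{Scalar curvature and the zeros of the partition function}\label{sec:zeros}

Assume that $A\subseteq\Z^{n}$. Then $Z$ is a Laurent polynomial in $e^{\theta_{1}},\dots,e^{\theta_{n}}$, which we factor over $\C$:
\begin{equation}\label{eq:factor}
Z=c\,e^{b\cdot\theta}\,p_{1}^{k_{1}}\cdots p_{M}^{k_{M}}\,,\qquad k_{j}\geq1\,.
\end{equation}
The $p_{j}$ are irreducible and pairwise nonassociated. We multiply each by a monomial so that its constant term is $1$. Let $W_{j}\subseteq\C^{n}$ be the span of the exponents of $p_{j}$, and $W_{j}^{\perp}$ its annihilator for the bilinear product. Since $\dim\Delta=n$, the $W_{j}$ span $\C^{n}$, and so do those which are maximal for inclusion. We may therefore number the factors so that, for some $r\leq M$:
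\begin{description}
\item[(a)] none of $W_{1},\dots,W_{r}$ is strictly contained in one of $W_{1},\dots,W_{M}$;
\item[(b)] $W_{1}+\dots+W_{r}=\C^{n}$, and no term of this sum can be omitted.
\end{description}
For a permutation $\sigma$ of $\{1,\dots,r\}$, define $d^{\sigma}\in\N^{r}$ by
\begin{equation}\label{eq:greedy}
d^{\sigma}_{\sigma(1)}+\dots+d^{\sigma}_{\sigma(i)}=\dim\big(W_{\sigma(1)}+\dots+W_{\sigma(i)}\big)\,,\qquad i=1,\dots,r\,.
\end{equation}
By (b), every $d_{j}^{\sigma}$ is at least $1$.

\begin{proposition}\label{prop:zeros}
If $\Scal=P(\eta)$ for a polynomial $P$, then $P$ is a constant $s$, and
\begin{equation}\label{eq:value}
s=\sum_{j=1}^{r}\frac{d_{j}^{\sigma}(d_{j}^{\sigma}+1)}{k_{j}}\qquad\textup{for every permutation }\sigma\,.
\end{equation}
\end{proposition}

We first describe the common zeros of $p_{1},\dots,p_{r}$.

\begin{lemma}\label{lem:irreducible}
Let $H$ be a nonempty open subset of the zero set of $p_{j}$ in $\C^{n}$. A Laurent polynomial vanishing on $H$ is divisible by $p_{j}$. If $v\in\C^{n}$ and $\partial_{v}p_{j}$ vanishes on $H$, then $v\in W_{j}^{\perp}$.
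\end{lemma}
\begin{proof}
The exponential maps $H$ onto an open, hence Zariski dense, subset of an irreducible hypersurface of $(\C^{*})^{n}$. This gives the first assertion. The exponents of $\partial_{v}p_{j}$ are among those of $p_{j}$, and Newton polytopes add under multiplication, so the Laurent polynomial $\partial_{v}p_{j}/p_{j}$ is a constant. Comparing constant terms, we see that it is zero.
\end{proof}

By (b), for each $j\leq r$ there is $v_{j}\in\Z^{n}$ which annihilates $W_{i}$ for all $i\leq r$ with $i\neq j$, but not $W_{j}$. The $v_{j}$ are linearly independent. Choose linear coordinates $(u,\xi)\in\C^{r}\times\C^{n-r}$ with $\partial_{u_{j}}=v_{j}$. For $j\leq r$, the factor $p_{j}$ depends only on $(u_{j},\xi)$, and it is a Laurent polynomial in $e^{u_{j}}$ with at least two terms. So it has zeros above a generic $\xi$, and by Lemma \ref{lem:irreducible} it has a simple zero above some point of any open set of values of $\xi$. Applying the implicit function theorem $r$ times, we find a ball $O\subseteq\C^{n-r}$ and holomorphic functions $\varphi_{1},\dots,\varphi_{r}$ on $O$ such that $\varphi_{j}(\xi)$ is a simple zero of $p_{j}(\,\cdot\,,\xi)$. (If $r=n$, then $O$ is a point.) Put
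\[
t_{j}:=u_{j}-\varphi_{j}(\xi)\,,\quad H_{j}:=\{t_{j}=0\}\,,\quad B_{j}(\xi):=\varphi_{j}''(\xi)\,,\quad D_{\xi}(\lambda):=\det\sum\lambda_{j}B_{j}(\xi)\,.
\]

\begin{lemma}\label{lem:D}
After shrinking $O$, the monomial $\lambda^{d^{\sigma}-\one}$ occurs in $D_{\xi}$ for all $\sigma$ and all $\xi\in O$.
\end{lemma}
\begin{proof}
It is enough to treat one permutation at a time, say the identity; write $d=d^{\sigma}$. Let $\bar v$ denote the $\xi$-component of a vector $v$. Let $E_{j}$ be the image of $(W_{1}+\dots+W_{j})^{\perp}$ under $v\mapsto\bar v$. On this annihilator, the kernel of $v\mapsto\bar v$ is spanned by $v_{j+1},\dots,v_{r}$. Hence
\[
\C^{n-r}=E_{0}\supseteq E_{1}\supseteq\dots\supseteq E_{r}=0\,,\qquad\dim E_{j-1}/E_{j}=d_{j}-1\,.
\]
A vector $v\in W_{j}^{\perp}$ is everywhere tangent to $H_{j}$, so $\partial_{\bar v}\varphi_{j}$ is constant. Thus $E_{j}\subseteq\ker B_{j}(\xi)$, and $B_{j}(\xi)$ induces a bilinear form on $E_{j-1}/E_{j}$.

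We claim that this form is nondegenerate for generic $\xi$. We use the classical fact that a gradient map of constant rank has locally affine fibers. (The tangent space of a fiber is the kernel of the Hessian. By symmetry, it is the annihilator of the tangent space of the image, which does not vary along the fiber.)

If the claim fails, the form is degenerate on all of $O$. Restrict to an open set where the form $B_{j}$ has constant rank on $E_{j-1}$, and apply the above fact to $\varphi_{j}$ on the slices $\xi+E_{j-1}$. Through each $\xi$ we get a line, with direction $\bar v\in E_{j-1}\setminus E_{j}$, on which $\varphi_{j}$ is locally affine. Lift $\bar v$ to $v\in(W_{1}+\dots+W_{j-1})^{\perp}$, and add a multiple of $v_{j}$ to make $v$ tangent to $H_{j}$ above $\xi$. Then $v\notin W_{j}^{\perp}$, since $\bar v\notin E_{j}$. So for every $\theta$ in an open subset of $H_{j}$, the function $p_{j}$ vanishes on a line $\theta+\C v$ with $v\notin W_{j}^{\perp}$.

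Partition the exponents $a$ of $p_{j}$ according to the value of $a\cdot v$. By the independence of exponentials, the terms of each class have sum zero at $\theta$. Hence $p_{j}$ vanishes on $\theta+L$, where $L\ni v$ is the space of vectors $v'$ such that $a\cdot v'$ is constant on each class. Only finitely many spaces $L$ arise. Choose in each a vector $v_{L}\notin W_{j}^{\perp}$. The product of the functions $\partial_{v_{L}}p_{j}$ vanishes on an open subset of $H_{j}$, so one of them does. This contradicts Lemma \ref{lem:irreducible} and proves the claim.

Now write $E_{j-1}=C_{j}\oplus E_{j}$. In the decomposition $\bigoplus C_{j}$, the block $(j,l)$ of $\sum\lambda_{i}B_{i}$ involves only the indices $i\geq\max(j,l)$. Replace $\lambda_{i}$ by $\epsilon^{2i}\lambda_{i}$, and divide the rows and the columns of the $j$th block by $\epsilon^{j}$. As $\epsilon\to0$, the matrix tends to the block diagonal matrix with blocks $\lambda_{j}B_{j}|_{C_{j}}$. For generic $\xi$, its determinant is a nonzero multiple of $\lambda^{d-\one}$, so this monomial occurs in $D_{\xi}$.
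\end{proof}

Expand a nonzero Laurent polynomial $q$ in powers of $t$, with coefficients holomorphic in $\xi\in O$. Let $q^{*}(t;\xi)$ be its lowest nonzero homogeneous part. The map $q\mapsto q^{*}$ is multiplicative, and $p_{j}^{*}$ is $t_{j}$ times a function of $\xi$ when $j\leq r$. Shrink $O$ again so that each coefficient of $p_{1}^{*},\dots,p_{M}^{*}$ vanishes either identically or nowhere. Then $Z^{*}(\,\cdot\,;\xi)$ is admissible for every $\xi\in O$.

\begin{lemma}\label{lem:multiplicity}
If $Z^{*}(\,\cdot\,;\xi)$ is a monomial $c\,t^{\kappa}$ for some $\xi\in O$, then $\kappa=(k_{1},\dots,k_{r})$.
\end{lemma}
\begin{proof}
Let $l>r$. A factor of a monomial is a monomial, so $p_{l}^{*}=c_{l}(\xi)\,t^{\alpha}$ on $O$. We must show that $\alpha=0$. Suppose $\alpha_{j}\geq1$, and let $v\in W_{l}^{\perp}$. The functions $\partial_{v}t_{i}$ depend only on $\xi$, and the part of degree $|\alpha|-1$ of the equation $\partial_{v}p_{l}=0$ is
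\[
c_{l}(\xi)\sum_{i}\alpha_{i}\,(\partial_{v}t_{i})\,t^{\alpha}/t_{i}=0\,.
\]
Hence $\partial_{v}t_{j}=0$. So $v$ is tangent to $H_{j}$, and $v\in W_{j}^{\perp}$ by Lemma \ref{lem:irreducible}. This proves $W_{j}\subseteq W_{l}$, and (a) gives $W_{j}=W_{l}$. But then $p_{l}$ depends only on $(u_{j},\xi)$. As it vanishes for $t=0$, it vanishes on $H_{j}$ and is divisible by $p_{j}$, which is absurd.
\end{proof}

We can now magnify $Z$ at a point where $t=0$. The anisotropic dilation we use is borrowed from the scaling method of several complex variables \cite{Pin}.

\begin{proof}[Proof of Proposition \ref{prop:zeros}]
By analytic continuation, $S[Z]=P(\nabla\ln Z)$ at all regular points of $Z$ in $\C^{n}$. We express gradients, and $P$, in the coordinates $(u,\xi)$. Fix $\xi\in O$, put $f:=Z^{*}(\,\cdot\,;\xi)$ and $N:=\deg f$, and consider the invertible affine maps
\[
\phi_{\epsilon}(U,X):=\Big(\big(\varphi_{j}(\xi)+\epsilon\,\nabla\varphi_{j}(\xi)\cdot X+\epsilon^{2}U_{j}\big)_{j\leq r}\,,\ \xi+\epsilon X\Big)\,.
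\]
We have $t_{j}\circ\phi_{\epsilon}=\epsilon^{2}\big(U_{j}-\frac12X\cdot B_{j}(\xi)X\big)+O(\epsilon^{3})$. Therefore $Z_{\epsilon}:=\epsilon^{-2N}Z\circ\phi_{\epsilon}$ converges locally uniformly, with all its derivatives, to the function $Z_{0}$ of \eqref{eq:model}. By Lemma \ref{lem:D}, $D_{\xi}\neq0$, so \S\ref{sec:model} applies. At a regular point of $Z_{0}$, equation \eqref{eq:invariance} and the chain rule give
\begin{align}
P\big((\nabla\ln Z)\circ\phi_{\epsilon}\big)=S[Z_{\epsilon}]&\longrightarrow S[Z_{0}]\,,\label{eq:limit}\\
\epsilon^{2}\,(\nabla\ln Z)\circ\phi_{\epsilon}&\longrightarrow\Theta(\lambda,\xi):=\Big(\lambda\,,\,-\sum\lambda_{j}\nabla\varphi_{j}(\xi)\Big)\,,\nonumber
\end{align}
where $\lambda=\nabla\ln f(t)$.

Suppose that $P$ has degree $k\geq1$, with top homogeneous part $P_{k}$. Multiplying \eqref{eq:limit} by $\epsilon^{2k}$, we get $P_{k}(\Theta(\lambda,\xi))=0$. This holds for $\lambda$ in an open set, hence for all $\lambda\in\C^{r}$, and for every $\xi\in O$. But the Jacobian determinant of $\Theta$ is $\pm D_{\xi}(\lambda)\not\equiv0$, so the image of $\Theta$ contains an open set. Thus $P_{k}=0$, a contradiction.

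So $P$ is a constant $s$, and $S[Z_{0}]=s$ by \eqref{eq:limit}. Proposition \ref{prop:model} and Lemma \ref{lem:multiplicity} show that $f$ is a constant multiple of $t_{1}^{k_{1}}\cdots t_{r}^{k_{r}}$. Proposition \ref{prop:model} and Lemma \ref{lem:D} then give \eqref{eq:value}.
\end{proof}

\section{An inequality for lattice polytopes}\label{sec:inequality}

It remains to compare Corollary \ref{cor:mean} with Proposition \ref{prop:zeros}. We keep the notation of \S\ref{sec:zeros}. Let $K_{j}$ be the Newton polytope of $p_{j}$. It is a lattice polytope which contains $0$ and spans $W_{j}\neq0$. After a translation, $\Delta=k_{1}K_{1}+\dots+k_{M}K_{M}$. Let $d$ denote $d^{\sigma}$ for the identity permutation.

\begin{proposition}\label{prop:inequality}
If $s$ satisfies \eqref{eq:value}, then $\sum_{\nu}|\Delta_{\nu}|\leq s\,\vol(\Delta)$. If equality holds, then $M=r$ and there is a basis $(e_{ji})$ of $\Z^{n}$, with $1\leq j\leq r$ and $1\leq i\leq d_{j}$, such that $K_{j}$ is the simplex with vertices $0,e_{j1},\dots,e_{jd_{j}}$.
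\end{proposition}

We recall three facts on mixed volumes \cite[\S5.1]{Sch}. First, $\sum_{\nu}|\Delta_{\nu}|\,\nu=0$. Second, if $K$ is a polytope with support function $h_{K}(\nu)=\max_{a\in K}a\cdot\nu$, then the derivative of $\vol(\Delta+\epsilon K)$ at $\epsilon=0^{+}$ is $\sum_{\nu}h_{K}(\nu)|\Delta_{\nu}|$. Third, for polytopes $K,K'$ and $x\geq0$, the function $\vol(xK+K')$ is a polynomial in $x$ with nonnegative coefficients and of degree at most $\dim K$.

Let $h_{j}$ be the support function of $K_{j}$, and put
\[
\delta_{j}:=\frac{k_{j}}{\vol(\Delta)}\sum_{\nu}h_{j}(\nu)\,|\Delta_{\nu}|\,.
\]

\begin{lemma}\label{lem:delta}
We have $\delta_{j}>0$ and $\delta_{1}+\dots+\delta_{M}=n$. For every $I\subseteq\{1,\dots,M\}$, we have $\sum_{j\in I}\delta_{j}\leq\dim\sum_{j\in I}W_{j}$.
\end{lemma}
\begin{proof}
Since $0\in K_{j}$, we have $h_{j}\geq0$. Since $K_{j}\neq\{0\}$ and the normals $\nu$ positively span $\R^{n}$, some $h_{j}(\nu)$ is positive. So $\delta_{j}>0$. Put $q(x):=\vol\big(x\sum_{j\in I}k_{j}K_{j}+\sum_{j\notin I}k_{j}K_{j}\big)$. Then $\sum_{j\in I}\delta_{j}=q'(1)/q(1)\leq\deg q\leq\dim\sum_{j\in I}W_{j}$. If $I$ contains all the indices, then $q(x)=x^{n}\vol(\Delta)$.
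\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inequality}]
For $j\leq r$, choose lattice points $e_{j1},\dots,e_{jd_{j}}$ of $K_{j}$ which give a basis of $(W_{1}+\dots+W_{j})/(W_{1}+\dots+W_{j-1})$. Together they form a basis of $\R^{n}$. Put $e_{j0}:=0$ and, for each facet normal $\nu$,
\begin{equation}\label{eq:slack}
m(\nu):=\sum_{j=1}^{r}\sum_{i=0}^{d_{j}}\big(h_{j}(\nu)-e_{ji}\cdot\nu\big)\,.
\end{equation}
The terms are nonnegative integers. If they all vanished, $\nu$ would annihilate a basis. Hence $m(\nu)\geq1$, and with $b_{j}:=(d_{j}+1)/k_{j}$,
\begin{equation}\label{eq:first}
\frac{\sum_{\nu}|\Delta_{\nu}|}{\vol(\Delta)}\leq\frac{\sum_{\nu}m(\nu)|\Delta_{\nu}|}{\vol(\Delta)}=\sum_{j=1}^{r}b_{j}\delta_{j}\,.
\end{equation}
We bound the last sum as in Edmonds' greedy algorithm \cite{Edm}. Choose $\sigma$ with $b_{\sigma(1)}\geq\dots\geq b_{\sigma(r)}$, and put $b_{\sigma(r+1)}:=0$. By Lemma \ref{lem:delta} and \eqref{eq:greedy},
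\begin{equation}\label{eq:second}
\sum_{j=1}^{r}b_{j}\delta_{j}=\sum_{i=1}^{r}\big(b_{\sigma(i)}-b_{\sigma(i+1)}\big)\big(\delta_{\sigma(1)}+\dots+\delta_{\sigma(i)}\big)\leq\sum_{j=1}^{r}b_{j}\,d_{j}^{\sigma}\,.
\end{equation}
For integers $x$ and $y$ we have $x(x+1)+y(y+1)-2(x+1)y=(x-y)(x-y+1)\geq0$. Using \eqref{eq:value} twice, we conclude that
\[
\sum_{j=1}^{r}b_{j}\,d_{j}^{\sigma}\leq\frac12\sum_{j=1}^{r}\frac{d_{j}(d_{j}+1)+d_{j}^{\sigma}(d_{j}^{\sigma}+1)}{k_{j}}=s\,.
\]

Now assume equality. Since $b_{\sigma(r)}>0$, equality in \eqref{eq:second} gives $\delta_{1}+\dots+\delta_{r}=n$, so $M=r$ by Lemma \ref{lem:delta}. Equality in \eqref{eq:first} means that, for each $\nu$, one term $(j,i)$ of \eqref{eq:slack} is $1$ and the others are $0$. In terms of the dual basis $(e_{ji}^{*})$, there are two possibilities:
\begin{description}
\item[$\bullet$] $i\geq1$; then $\nu=-e_{ji}^{*}$, and $h_{l}(\nu)=0$ for all $l$;
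\item[$\bullet$] $i=0$; then $\nu=e_{j1}^{*}+\dots+e_{jd_{j}}^{*}$, $h_{j}(\nu)=1$, and $h_{l}(\nu)=0$ for $l\neq j$.
\end{description}
No proper subset of these $n+r$ vectors positively spans $\R^{n}$, so all of them are facet normals. The $e_{ji}^{*}$ are therefore integral, and $(e_{ji})$ is a basis of $\Z^{n}$. The above values of $h_{l}$ show that $K_{l}$ lies in the simplex with vertices $0,e_{l1},\dots,e_{ld_{l}}$. As it contains these vertices, it equals this simplex.
\end{proof}

\section{Multinomial distributions and their K\"{a}hlerification}\label{sec:multinomial}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Proposition \ref{prop:easy}, we have to prove $(v)\Rightarrow(vi)\Rightarrow(ii)$ and \eqref{eq:kahlerification}.

Assume $(v)$. By Proposition \ref{prop:lattice}, we may suppose that $A\subseteq\Z^{n}=\Lambda$. By Proposition \ref{prop:zeros}, $\Scal$ is a constant $s$ satisfying \eqref{eq:value}. By Corollary \ref{cor:mean}, equality holds in Proposition \ref{prop:inequality}. The only lattice points of the simplices $K_{j}$ are their vertices. So, with $\theta_{ji}:=e_{ji}\cdot\theta$, the factorization \eqref{eq:factor} reads
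\[
Z=c\,e^{b\cdot\theta}\prod_{j=1}^{r}\Big(1+\sum_{i=1}^{d_{j}}c_{ji}\,e^{\theta_{ji}}\Big)^{k_{j}}\,,\qquad c,\,c_{ji}\in\C^{*}.
\]
The numbers $c$ and $c\,k_{j}c_{ji}$ are coefficients of $Z$, so $c$ and all the $c_{ji}$ are positive. Translating $\theta$ and removing the factor $c\,e^{b\cdot\theta}$, we obtain \eqref{eq:multinomial}.

Assume $(vi)$, with $Z$ as in \eqref{eq:multinomial}, and put $\zeta_{j}:=(1,e^{w_{j1}},\dots,e^{w_{jd_{j}}})$. By the multinomial formula, there is a unitary identification
\begin{equation}\label{eq:sym}
\C^{A}\cong\bigotimes_{j=1}^{r}\textup{Sym}^{k_{j}}(\C^{d_{j}+1})\qquad\textup{under which}\qquad\Psi=\bigotimes_{j=1}^{r}\zeta_{j}^{\otimes k_{j}}\,.
\end{equation}
The map $w\mapsto([\zeta_{1}],\dots,[\zeta_{r}])$ is a holomorphic and locally isometric covering of the product in \eqref{eq:kahlerification}. This gives the value of $\Scal$. The deck transformations are the translations of $y$ by $4\pi\Z^{n}$.

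If $H$ is a Hermitian operator on $\C^{d_{j}+1}$, then $f=k_{j}\langle\zeta_{j},H\zeta_{j}\rangle/\|\zeta_{j}\|^{2}$ is a K\"{a}hler function on the $j$th factor \cite[\S7]{Mol12}, hence on $T\E$. By the uniqueness in Lemma \ref{lem:Q}, $\Q(f)$ is the Lie algebra action of $H$ on the $j$th factor of \eqref{eq:sym}. A symmetric power of the standard representation of $\mathfrak{u}(d_{j}+1)$ is irreducible, and so is an outer tensor product of irreducible representations. This proves $(ii)$.

These operators also show that $\mathcal{R}$ contains the standard basis of $\Z^{n}$. Since $\mathcal{R}\subseteq\Z^{n}$, Lemma \ref{lem:Gamma} gives $\Gamma(\E)=4\pi\Z^{n}$, and \eqref{eq:kahlerification} is proved.
\end{proof}

Thus the irreducible representations which K\"{a}hlerification attaches to finite exponential families are exactly those of \eqref{eq:sym}. The spin representations of \cite{Mol12} are the case $n=1$. There is also a purely statistical consequence.

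\begin{corollary}
If the covariance matrix of the statistic $F$ of a finite exponential family is a polynomial function of its mean, of any degree, then the family is equivalent to a product of multinomial families.
\end{corollary}
\begin{proof}
The covariance matrix is $\psi''$, and $\Scal=-\sum\partial_{\eta_{i}}\partial_{\eta_{j}}\psi_{ij}$ by Abreu's formula (the computation of Lemma \ref{lem:formula} with $m=0$). So $(v)$ holds.
\end{proof}

The following examples show that the hypotheses of Theorem \ref{thm:main} are needed.

\begin{example}
Put $x:=e^{\theta_{1}}+e^{\theta_{2}}$. For $Z=x(1+x)$, a family on five points, one computes $\Scal=6-4/(\eta_{1}+\eta_{2})$. So ``polynomial'' cannot be replaced by ``rational'' in $(v)$, and this family has no K\"{a}hlerification.

For $Z=x\,e^{x}$, a family on $\N^{2}\setminus\{0\}$, one finds $\Scal=0$. The metric is the Burns--Simanca metric (see \cite{ALPZ}), which is not locally homogeneous. So constant scalar curvature does not force homogeneity on an infinite sample space.
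\end{example}

\section{Extremal toric submanifolds of the complex projective space}\label{sec:toric}

By a \textit{Segre--Veronese variety} in $\PP(\C^{m})$ we mean the image of
\[
\prod_{j=1}^{r}\PP(\C^{d_{j}+1})\to\PP(\C^{m})\,,\qquad([\zeta_{1}],\dots,[\zeta_{r}])\mapsto\Big[I\Big(\bigotimes_{j}\zeta_{j}^{\otimes k_{j}}\Big)\Big]\,,
\]
where $I$ is a linear isometry from $\bigotimes\textup{Sym}^{k_{j}}(\C^{d_{j}+1})$ into $\C^{m}$. This map is an embedding, and it induces the metric $\bigoplus k_{j}\,g_{FS}$.

\begin{theorem}\label{thm:toric}
Let $N$ be a connected extremal K\"{a}hler manifold of complex dimension $n$, and let $\iota:N\to(\PP(\C^{m}),g_{FS})$ be a holomorphic isometric immersion. Assume that some connected open subset of $N$ carries $n$ linearly independent commuting holomorphic Killing fields. Then $\iota(N)$ is an open subset of a Segre--Veronese variety. If $N$ is complete, then $\iota$ is an isomorphism onto this variety.
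\end{theorem}
\begin{proof}
We may assume that $\iota(N)$ lies in no hyperplane. By Calabi's rigidity theorem, each local holomorphic Killing field is then induced by a unique element of $\mathfrak{su}(m)$, and this correspondence is an injective homomorphism of Lie algebras (\cite{Cal53}; see \cite[Proposition 2.4]{Sal}). After a unitary change of basis, our fields correspond to diagonal matrices with entries $iF_{j}(x)$, where $x\in\Omega:=\{1,\dots,m\}$. These matrices are traceless and independent, so $1,F_{1},\dots,F_{n}$ are independent.

Take a point of the given open set whose image $[z]$ has no vanishing coordinate. The complex flows of the fields define a holomorphic map $\chi$, from a neighborhood of $0\in\C^{n}$ to $N$, such that
\[
\iota(\chi(w))=\big[\big(z_{x}\,e^{F(x)\cdot w}\big)_{x\in\Omega}\big]\,.
\]
Let $\E$ be the exponential family with statistic $F$ and $C(x):=\ln|z_{x}|^{2}$. Then $\iota\circ\chi=[I\Psi]$, where $I:\C^{A}\to\C^{m}$ is the linear isometry given by $(Iv)_{x}=z_{x}\,v_{F(x)}/\sqrt{c_{F(x)}}$. Hence $\chi$ pulls back the metric of $N$ to $g/4$, and in particular $\chi$ is a local biholomorphism.

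The metric of $T\E$ is therefore extremal near $0$, and everywhere by analyticity. By Theorem \ref{thm:main} and \eqref{eq:sym}, $\iota$ maps an open subset of $N$ into a Segre--Veronese variety $Y$ of dimension $n$. By the identity theorem, $\iota(N)\subseteq Y$, and $\iota:N\to Y$ is a local isometry. If $N$ is complete, this map is a covering. Since $Y$ is simply connected, it is then an isomorphism.
\end{proof}

\begin{corollary}
Let $N$ be a smooth projective toric variety. If an extremal K\"{a}hler metric on $N$, for instance one of constant scalar curvature, is induced by a holomorphic immersion in a finite dimensional projective space, then $N$ is holomorphically isometric to a product $\prod_{j}\big(\PP(\C^{d_{j}+1}),k_{j}\,g_{FS}\big)$, where the $k_{j}$ are positive integers.
\end{corollary}
\begin{proof}
By \cite[Theorem 3]{Cal85}, the identity component of the group of holomorphic isometries of a compact extremal K\"{a}hler manifold is a maximal compact subgroup of the identity component of its automorphism group. It thus contains a conjugate of the compact torus of $N$, and Theorem \ref{thm:toric} applies.
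\end{proof}

Such a product is Einstein exactly when the ratios $(d_{j}+1)/k_{j}$ are all equal. The toric Einstein classification discussed in the introduction is recovered as this special case.

\begin{thebibliography}{ACGT04}
\small

\bibitem[Abr98]{Abr} M.~Abreu, K\"{a}hler geometry of toric varieties and extremal metrics, \textit{Internat. J. Math.} 9 (1998), 641--651.

\bibitem[ACGT04]{ACGT} V.~Apostolov, D.~Calderbank, P.~Gauduchon and C.~T{\o}nnesen-Friedman, Hamiltonian 2-forms in K\"{a}hler geometry, II. Global classification, \textit{J. Differential Geom.} 68 (2004), 277--345.

\bibitem[ALPZ26]{ALPZ} C.~Arezzo, A.~Loi, G.~Placini and M.~Zedda, Radial projectively induced canonical K\"{a}hler metrics: rigidity and classification, arXiv:2609.08438.

\bibitem[ALZ12]{ALZ} C.~Arezzo, A.~Loi and F.~Zuddas, On homothetic balanced metrics, \textit{Ann. Global Anal. Geom.} 41 (2012), 473--491.

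\bibitem[Cal53]{Cal53} E.~Calabi, Isometric imbedding of complex manifolds, \textit{Ann. of Math.} 58 (1953), 1--23.

\bibitem[Cal85]{Cal85} E.~Calabi, Extremal K\"{a}hler metrics II, in \textit{Differential Geometry and Complex Analysis}, Springer, 1985, 95--114.

\bibitem[CL26]{CL} M.~Caib\u{a}r and A.~Loi, Compact projectively induced K\"{a}hler--Einstein surfaces, arXiv:2609.22832.

\bibitem[Dom62]{Dom} P.~Dombrowski, On the geometry of the tangent bundle, \textit{J. Reine Angew. Math.} 210 (1962), 73--88.

\bibitem[Don02]{Don} S.~K.~Donaldson, Scalar curvature and stability of toric varieties, \textit{J. Differential Geom.} 62 (2002), 289--349.

\bibitem[DS26]{DS} A.~J.~Di Scala and M.~Sombra, K\"{a}hler--Einstein toric submanifolds of the projective space, \textit{J. Geom. Anal.} 36 (2026), article 405; arXiv:2512.03617.

\bibitem[Edm70]{Edm} J.~Edmonds, Submodular functions, matroids, and certain polyhedra, in \textit{Combinatorial Structures and their Applications}, Gordon and Breach, 1970, 69--87.

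\bibitem[Ful93]{Ful} W.~Fulton, \textit{Introduction to Toric Varieties}, Princeton University Press, 1993.

\bibitem[Hua26]{Hua} Huang, preprint (2026), Theorem B, as reported in the introduction of \cite{CL}.

\bibitem[Hul96]{Hul} D.~Hulin, Sous-vari\'{e}t\'{e}s complexes d'Einstein de l'espace projectif, \textit{Bull. Soc. Math. France} 124 (1996), 277--298.

\bibitem[LSZ21]{LSZ} A.~Loi, F.~Salis and F.~Zuddas, Extremal K\"{a}hler metrics induced by finite or infinite-dimensional complex space forms, \textit{J. Geom. Anal.} 31 (2021); arXiv:2006.02101.

\bibitem[Mol12]{Mol12} M.~Molitor, Exponential families, K\"{a}hler geometry and quantum mechanics, arXiv:1203.2056.

\bibitem[Mol19]{Mol19} M.~Molitor, One-dimensional exponential families with constant Hessian scalar curvature, arXiv:1906.02271.

\bibitem[Mol21]{Mol21} M.~Molitor, K\"{a}hler toric manifolds from dually flat spaces, arXiv:2109.04839.

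\bibitem[MS26]{MS} G.~Manno and F.~Salis, Toric K\"{a}hler--Einstein manifolds immersed in complex projective spaces, \textit{Differential Geom. Appl.} 103 (2026), 102347.

\bibitem[Pin91]{Pin} S.~Pinchuk, The scaling method and holomorphic mappings, \textit{Proc. Sympos. Pure Math.} 52, Part 1 (1991), 151--161.

\bibitem[Sak26]{Sak} H.~Sakamoto, Hessian manifolds of positive constant Hessian sectional curvature, arXiv:2610.01737.

\bibitem[Sal26]{Sal} F.~Salis, A local symmetry forces positivity for projectively induced K\"{a}hler--Einstein metrics, arXiv:2611.27345.

\bibitem[Sch14]{Sch} R.~Schneider, \textit{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.

\bibitem[TY26]{TY} K.~Tojo and T.~Yoshino, Equivalence on exponential families as Hessian manifolds and classification of exponential families of order 1 with constant Hessian sectional curvature, arXiv:2609.14562.

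\end{thebibliography}

\end{document}
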